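# Global solutions of the dynamic Monge–Kantorovich system and the Facca–Cardin–Putti conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Facca, Cardin and Putti conjectured that the continuum Physarum dynamics converges to the solution of the Monge–Kantorovich equations. Only local existence and the monotonicity of an energy were known. We construct global solutions for large data in every dimension. They may carry a singular measure, but they satisfy Ohm's law and the growth law almost everywhere, and they coincide with the classical solution while it exists. We prove that every global solution converges weakly-\* to the optimal transport density, with the optimal energy rate $1/t$. The main tool is the least gradient argument by which Nachman, Tamasan and Veras recover a current from its magnitude.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded, open and convex. Let $f\in L^\infty(\Omega)$ have zero mean, and let $\mu_0\in L^1(\Omega)$ satisfy $\mu_0\ge c>0$. The *dynamic Monge–Kantorovich system* [FCP] is

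$$-\operatorname{div}(\mu\nabla u)=f,\qquad \partial_t\mu=\mu(|\nabla u|-1),\qquad \mu|_{t=0}=\mu_0,\tag{1}$$

with zero flux through $\partial\Omega$ and $\int u=0$. It is the continuum version of the slime mold model of [TKN], and it underlies numerical solvers for $L^1$ optimal transport.

We use the following known facts [EGa, FM], [S, §§4.2–4.3]. Call a vector measure $Q$ on $\overline\Omega$ *admissible* if $\int\nabla\varphi\cdot dQ=\int f\varphi$ for all $\varphi\in C^1(\mathbb R^d)$. Then

$$W:=\max\Big\{\int fv:\ v\text{ is 1-Lipschitz}\Big\}=\min\{|Q|(\overline\Omega):\ Q\text{ admissible}\}.$$

The minimizer $Q^*$ is unique, and the *transport density* $\mu^*=|Q^*|$ lies in $L^\infty(\Omega)$. Let $\mathcal K$ be the set of maximizers with zero mean. Each $u^*\in\mathcal K$ satisfies $Q^*=\mu^*\nabla u^*$, and $|\nabla u^*|=1$ a.e. on $\{\mu^*>0\}$. These are the Monge–Kantorovich equations.

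**Conjecture** [FCP, Conjecture 1]. *As $t\to\infty$, the solution of (1) tends to the solution of the Monge–Kantorovich equations.*

### Previous results

For Hölder data, (1) has a unique local classical solution [FCP]. The energy $S$ defined below decreases along it and is minimized by $\mu^*$ [FDCP]. Both papers leave global existence and convergence open, and [PFP] again records the conjecture as unresolved.

Convergence is known for other flows of this energy: a gradient flow in a weak metric, regularized $L^2$ flows [FP], and finite-dimensional gradient flows [PFP]. Related $L^2$ gradient flows of relaxed conductivity energies are studied in [HMZ]. For graphs and linear programs, convergence of Physarum dynamics is known [IJNT, BMV, SV, B]. To my knowledge, there was no global existence theorem for (1) with general data in any class. Convergence was not known even under the assumption of a global smooth solution.

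### New results

The energy bounds $\mu$ only in $L^1$, so we allow measures on $\overline\Omega$. Write $\mu_t=\rho_t\,dx+\nu_t$ with $\nu_t$ singular, and set

$$E(t)=\int fu_t,\qquad M(t)=\mu_t(\overline\Omega),\qquad S=\tfrac12(E+M).$$

**Definition.** A *generalized solution* on $[0,T)$ consists of finite positive measures $\mu_t$, a potential $u\in L^\infty_{\rm loc}([0,T);H^1(\Omega))$ with zero mean, and fields $G_t,g_t$ with $|G_t|\le g_t\in L^2(\mu_t)$. We require (S3) for all $t$, and the other conditions for $t$ in a set $I$ of full measure.

- **(S1)** $G_t=\nabla u_t$ and $g_t=|\nabla u_t|$ Lebesgue-a.e.
- **(S2)** The current $G_t\mu_t$ is admissible.
- **(S3)** $\mu_t=\mu_0+\int_0^t(g_s\mu_s-\mu_s)\,ds$. Both terms are weakly-\* measurable in $s$, with locally integrable mass.
- **(S4)** $\int g_t^2\,d\mu_t\le E(t)$, and $S$ is nonincreasing on $I$.

If $\nu\equiv0$, then (S1)–(S3) are exactly (1). Lemma 2 shows that ordinary finite-energy solutions, including classical ones, satisfy (S4) automatically. Statements involving $u_t$, $G_t$ or $S(t)$ refer to $t\in I$.

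**Theorem A (global existence).** *There is a generalized solution on $[0,\infty)$.*

**Theorem B (convergence).** *Put $H_0=\int\big(\mu^*\log(\mu^*/\mu_0)-\mu^*+\mu_0\big)<\infty$. Every generalized solution on $[0,\infty)$ has the following properties, where limits are taken as $t\to\infty$.*

1. *$0\le S(t)-W\le H_0/t$.*
2. *$\mu_t\to\mu^*$ and $G_t\mu_t\to Q^*$ weakly-\* on $\overline\Omega$.*
3. *For every $u^*\in\mathcal K$,*
$$\int\rho_t|\nabla u_t-\nabla u^*|^2\le\frac{2H_0}{t},\qquad \int_t^{t+1}\!\!\int\mu^*|\nabla u_s-\nabla u^*|\,dx\,ds\to0.$$
4. *The uniform distance from $\bar u_t=\frac1t\int_0^tu_s\,ds$ to $\mathcal K$ tends to zero.*

The rate in part 1 is optimal (Proposition 4).

**Theorem C (weak–strong uniqueness).** *Let $\mu_0\in L^\infty$. Suppose a generalized solution satisfies $\int_0^T\|\nabla u_t\|_\infty\,dt<\infty$. Then it has no singular part on $[0,T)$, and it is the only generalized solution there.*

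Thus the local solution of [FCP] extends to all times as a generalized solution, and every extension has the conjectured limit. The conjecture specifies no topology, and we prove it in those of Theorem B. We do **not** prove that classical solutions remain classical, that $\nu_t$ always vanishes, or that $\mu_t$ converges in norm.

### Method

Nachman, Tamasan and Veras [NTV], building on [NTT], use the fact that an electric potential minimizes a total variation weighted by the magnitude of its current $J$. In our setting, the underlying inequality is

$$\int|J||\nabla v|-\int fv=\int\big(|J||\nabla v|-J\cdot\nabla v\big)\ge0.\tag{2}$$

Its equality case recovers the direction of $J$ from $|J|$. We use this idea twice.

For existence, the obstacle is homogenization: weak limits of conductivities, currents and potentials need not obey Ohm's law. We localize the comparison behind (2) to obtain $g^2\le G\cdot\nabla u\le g|\nabla u|$ in the limit. The growth law forces equality, and equality recovers the current.

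For convergence, (2) with $J=Q^*$ controls the production of relative entropy.

The entropy is borrowed from the finite-dimensional theory; see especially [B, §4]. We also use truncated test functions as in [BM], convexity to exclude oscillations in the spirit of [L], and a weak–strong argument with a concentration term in the spirit of [BDS].

## 2. Two lemmas

Put $m(t)=\nu_t(\overline\Omega)$ and $b(t)=\int g_t\,d\nu_t$.

**Lemma 1.** *Assume (S3) with $g\ge0$. Then $\mu_s\le e^{t-s}\mu_t$ for $s\le t$, and*

$$\rho_t=\mu_0\exp\int_0^t(g_s-1)\,ds\quad\text{a.e.},\qquad m(t)=\int_0^t(b-m)\,ds.\tag{3}$$

*Proof.* The measures $e^t\mu_t=\mu_0+\int_0^te^sg_s\mu_s\,ds$ increase with $t$. Hence $\rho_t\ge ce^{-t}$, and a single Lebesgue-null Borel set $N$ carries all the $\nu_t$. By a monotone class argument, (S3) holds on Borel sets.

On $N$ it gives the formula for $m$. Off $N$ it gives $\rho_t=\mu_0+\int_0^t(g_s-1)\rho_s\,ds$ in $L^1(\Omega)$. For a.e. $x$ this is a linear ODE. Its coefficient is locally integrable in time, by Fubini and the lower bound on $\rho$. ∎

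**Lemma 2.** *Let $V\subset H^1(\Omega)$ be a linear subspace. Let $u\in L^\infty_{\rm loc}([0,T);H^1)$ and $\mu_t\in L^1$ satisfy (S3) with $g=|\nabla u|$. Put $V_t=\{v\in V:\int\mu_t|\nabla v|^2<\infty\}$. Suppose that for a.e. $t$ we have $u_t\in V_t$ and $\int\mu_t\nabla u_t\cdot\nabla v=\int fv$ for all $v\in V_t$. Then $E=\int\mu g^2$ and, in the sense of distributions,*

$$S'\le-\tfrac12\int\mu\,(g-1)^2(g+1).\tag{4}$$

*Proof.* Testing with $u_t$ gives the formula for $E$. For $s<t$ outside a null set, Lemma 1 gives $u_t\in V_s$, so $E(t)=\int\mu_s\nabla u_s\cdot\nabla u_t$. By Cauchy–Schwarz, $E(t)\le\int\mu_s^2g_s^2/\mu_t$. That is,

$$e^{-t}E(t)\le e^{-s}\int\mu_sg_s^2\exp\Big(-\int_s^tg_r\,dr\Big).$$

So $e^{-t}E$ is nonincreasing. Let $t\downarrow s$ at a Lebesgue point of $r\mapsto g_r\in L^2(\Omega)$. Fatou's lemma shows that the a.e. derivative of $e^{-t}E$ is at most $-e^{-t}\int\mu g^3$. By monotonicity, $E'\le\int\mu(g^2-g^3)$ in distributions. Now add $M'=\int\mu(g-1)$. ∎

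## 3. Proof of Theorem A

### Step 1. Approximation

Triangulate $\mathbb R^d$ by the Kuhn simplices. These have vertices $x_0\in h\mathbb Z^d$ and $x_i=x_{i-1}+he_{\pi(i)}$, where $\pi$ is a permutation. Each simplex has an edge in every coordinate direction. Let $\Pi_h$ be piecewise affine interpolation. Let $V_h$ consist of the restrictions to $\Omega$ of continuous piecewise affine functions.

We seek $u^h_t\in V_h$ with zero mean such that

$$\int\mu^h_t\nabla u^h_t\cdot\nabla v=\int fv\quad(v\in V_h),\qquad \mu^h_t=\mu_0\exp\int_0^t(|\nabla u^h_s|-1)\,ds.\tag{5}$$

This is a locally Lipschitz ODE for the finitely many values of $\log(\mu^h/\mu_0)$. Since $\mu_t^h\ge ce^{-t}$, Poincaré's inequality gives $\|\nabla u^h_t\|_2\le Ce^t$. Hence the solution is global.

Put $J^h=\mu^h\nabla u^h$. By Lemma 2, $S^h$ is nonincreasing. Therefore, uniformly in $h$,

$$E^h(t)+M^h(t)+\|J_t^h\|_1\le C\quad(t\ge0),\qquad \|u_t^h\|_{H^1}\le C_T\quad(t\le T).\tag{6}$$

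In particular, $\|\mu^h_t-\mu^h_s\|_1\le C|t-s|$.

### Step 2. Limits at every time

Let $s<t\le T$ and $\gamma=e^{s-t}$, and suppress $h$. Since $\gamma\mu_s\le\mu_t$ and $\int\mu_s\nabla u_s\cdot\nabla u_t=E(t)$,

$$\int\mu_s|\nabla u_s-\gamma\nabla u_t|^2\le E(s)-\gamma E(t).$$

Also $J_t-J_s=(\mu_t-\gamma\mu_s)\nabla u_t+\mu_s(\gamma\nabla u_t-\nabla u_s)$. Cauchy–Schwarz gives

$$\|J_t-J_s\|_1\le\sqrt{(M(t)-\gamma M(s))E(t)}+\sqrt{M(s)(E(s)-\gamma E(t))}.$$

Consequently

$$\|u^h_t-u^h_s\|_{H^1}^2+\|J^h_t-J^h_s\|_1^2\le C_T\big(|t-s|+|S^h(t)-S^h(s)|\big).\tag{7}$$

By Helly's theorem, $S^h$ converges pointwise along a sequence $h\to0$. Choose a countable dense set of times containing the discontinuities of the limit. A diagonal subsequence satisfies, at those times,

$$u_t^h\rightharpoonup u_t\text{ in }H^1,\qquad (\mu^h_t,\,J^h_t,\,|J^h_t|)\to(\mu_t,\,J_t,\,a_t)\text{ weakly-}*.$$

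By (7), these limits then exist at every time.

For continuous $\varphi$, Cauchy–Schwarz gives $(\int\varphi\,da_t)^2\le E(t)\int\varphi^2d\mu_t$ in the limit. Hence $a_t=g_t\mu_t$ with $\int g_t^2d\mu_t\le E(t)$. Since $|J_t|\le a_t$, we have $J_t=G_t\mu_t$ with $|G_t|\le g_t$.

For $\varphi\in C^1(\mathbb R^d)$ we have $\nabla\Pi_h\varphi\to\nabla\varphi$ uniformly on $\Omega$, which gives (S2). Bounded convergence gives (S3), and $S^h\to S$ gives (S4). It remains to prove (S1).

### Step 3. Continuity of the potentials with respect to $\mu^h$

For $0<r\le1$, let $A_rv(x)$ be the mean of $v$ over $\Omega\cap B_r(x)$. For $x\in\overline\Omega$ this set is convex and has measure at least $c_\Omega r^d$. By [GT, Lemma 7.16],

$$|v(x)-A_rv(x)|\le C\int_{\Omega\cap B_r(x)}\frac{|\nabla v(y)|}{|x-y|^{d-1}}\,dy.$$

The function $L^h=\int_0^T|\nabla u^h_t|\,dt$ satisfies $\exp L^h=e^T\mu^h_T/\mu_0$. By (6), it is bounded in $L^{2d}(\Omega)$. Integrating the last display in time and applying Hölder's inequality gives

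$$\sup_{x\in\Omega}\int_0^T|u_t^h-A_ru_t^h|(x)\,dt\le C_Tr^{1/2}.$$

Since $\mu_t^h\le e^T\mu_T^h$, it follows that

$$\int_0^T\!\!\int\mu^h_t|u^h_t-A_ru^h_t|\,dx\,dt\le C_Tr^{1/2}.$$

Take $r=r_j=16^{-j}$, multiply by $2^j$, sum over $j$, and apply Fatou's lemma. For a.e. $t$ we obtain a constant $C_t$ and a subsequence of $h$, depending on $t$, along which

$$\int\mu^h_t|u^h_t-A_{r_j}u^h_t|\le C_t2^{-j}\qquad\text{for all }j.\tag{8}$$

### Step 4. The local inequality

We claim that for each such $t$,

$$g_t^2\le G_t\cdot\nabla u_t\qquad\text{Lebesgue-a.e.}\tag{9}$$

Fix $t$ and its subsequence, and drop $t$ from the notation. Let $\varepsilon>0$. A Sobolev function and its gradient agree with a $C^1$ function and its gradient outside a set of arbitrarily small measure [EG, §6.6]. Combining this with the theorems of Lebesgue and Egorov, we find $v\in C^1(\mathbb R^d)$ and a compact $F_0\subset\Omega$ such that

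$$|\Omega\setminus F_0|<\varepsilon,\qquad\nabla u=\nabla v\text{ on }F_0,\qquad A_{r_j}u\to v\text{ uniformly on }F_0.$$

Fix a compact $F\subset F_0$, numbers $k>0$ and $\lambda\ge0$, and $\varphi\in C^1(\mathbb R^d)$ with $0\le\varphi\le1$. Put $z=u^h-\Pi_hv$, extending $u^h$ piecewise affinely beyond $\Omega$. Let $D_h$ be the part of $\Omega$ covered by simplices on which $\max|z|>k$.

*The set $D_h$ carries no mass at $F$ in the limit.* More precisely,

$$\limsup_{h\to0}\int_{D_h}\varphi\,\mu^h\le\int_{\overline\Omega\setminus F}\varphi\,d\mu.\tag{10}$$

To see this, let $O_j=\{x\in\overline\Omega:|A_{r_j}u-v|<k/4\}$. This set is relatively open and contains $F$ for large $j$. By Rellich's theorem, $A_{r_j}u^h\to A_{r_j}u$ uniformly. So $|A_{r_j}u^h-\Pi_hv|<k/2$ on $O_j$ for small $h$.

Almost everywhere on $D_h$ we have $|z|+h\sqrt d\,|\nabla z|>k$. Hence

$$|u^h-A_{r_j}u^h|+h\sqrt d\,|\nabla z|>k/2\qquad\text{a.e. on }D_h\cap O_j.$$

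By (6) and (8), $\int_{D_h\cap O_j}\mu^h\le\frac2k(C_t2^{-j}+C_vh)$. The set $\overline\Omega\setminus O_j$ is closed and misses $F$, so its contribution to the upper limit is at most the right side of (10). Letting $j\to\infty$ proves (10).

*The test function.* Let $\tau_k$ be truncation to $[-k,k]$, and test (5) with $\zeta=\Pi_h(\varphi\,\tau_k(z))$. Note that $|\zeta|\le k$. On each simplex, compute $\partial_i\zeta$ as the difference quotient along the edge parallel to $e_i$. This gives

$$\partial_i\zeta=(\varphi+O(h))\,\theta_i\,\partial_iz+O(k).$$

Here $0\le\theta_i\le1$, $\theta_i=1$ off $D_h$, and the implied constants depend only on $\varphi$ and $d$. Put $P=\sum_i\theta_i\,\partial_iu^h\,\partial_iz$. By (5) and (6),

$$\int\varphi\,\mu^hP\le C_{\varphi,v}(h+k).$$

Off $D_h$ we have $P=|\nabla u^h|^2-\nabla u^h\cdot\nabla\Pi_hv$. On $D_h$ we have $P\ge-|\nabla u^h||\nabla\Pi_hv|$. Therefore, a.e. in $\Omega$,

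$$2\lambda|\nabla u^h|-\lambda^2-\nabla u^h\cdot\nabla\Pi_hv\le P+C_{\lambda,v}|\nabla u^h|\mathbf 1_{D_h}.$$

Integrate against $\varphi\mu^h$, and estimate the last term by Cauchy–Schwarz, (6) and (10). Letting $h\to0$ and then $k\to0$ yields

$$\int\varphi\,(2\lambda g-\lambda^2-G\cdot\nabla v)\,d\mu\le C_{\lambda,v}\Big(\int_{\overline\Omega\setminus F}\varphi\,d\mu\Big)^{1/2}.$$

The constant does not depend on $\varphi$. Letting $\varphi\to\mathbf 1_F$ pointwise gives

$$\int_F(2\lambda g-\lambda^2-G\cdot\nabla v)\,d\mu\le0.$$

This holds for every compact $F\subset F_0$, and $\mu\ge ce^{-t}dx$. Hence $2\lambda g-\lambda^2\le G\cdot\nabla u$ Lebesgue-a.e. on $F_0$. Take the supremum over rational $\lambda\ge0$ and let $\varepsilon\to0$. This proves (9).

### Step 5. Equality, and recovery of the current

Since $|G|\le g$, (9) gives $g\le|\nabla u|$ a.e.

For the reverse inequality, fix $t$ and a continuous $\varphi\ge0$. On $L^2((0,t)\times\Omega)^d$, the functional

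$$\xi\mapsto\int\varphi\,\mu_0\exp\Big(\int_0^t(|\xi_s|-1)\,ds\Big)dx$$

is convex, and it is lower semicontinuous by Fatou's lemma. So it is weakly lower semicontinuous. At $\xi=\nabla u^h$ it equals $\int\varphi\mu^h_t$, and $\nabla u^h\rightharpoonup\nabla u$ by Step 2. As $\varphi$ is arbitrary,

$$\mu_0\exp\int_0^t(|\nabla u_s|-1)\,ds\le\rho_t\qquad\text{a.e.}$$

Comparison with (3) gives $\int_0^t|\nabla u_s|\,ds\le\int_0^tg_s\,ds$. Hence $g=|\nabla u|$ a.e. in space and time. Finally, (9) gives

$$|G-\nabla u|^2\le g^2-2G\cdot\nabla u+g^2\le0.$$

This proves (S1) and Theorem A. ∎

## 4. Proof of Theorem B

**Part 1.** By (S4) and (S2),

$$S\ge\tfrac12\int(g^2+1)\,d\mu\ge\int|G|\,d\mu\ge W.$$

Since $Q^*$ is bounded, its admissibility extends to test functions in $H^1$. Thus (2) gives

$$\delta(t):=\int\mu^*|\nabla u_t|-E(t)\ge0.$$

Define

$$H(t)=\int\Big(\mu^*\log\frac{\mu^*}{\rho_t}-\mu^*+\rho_t\Big)dx+m(t)\ge0.$$

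By (3), (S1) and (S3), $H$ is locally absolutely continuous, with $H(0)=H_0$. Using $g-1\le\frac12(g^2-1)$ and (S4), we get

$$\begin{aligned}H'&=-\int\mu^*(|\nabla u|-1)+\int(g-1)\,d\mu\\&\le-\delta-E+W+\tfrac12(E-M)=-\delta-(S-W).\end{aligned}$$

Therefore

$$H(t)+\int_0^t(\delta+S-W)\,ds\le H_0.\tag{11}$$

Since $S$ is nonincreasing, part 1 follows.

**Part 2.** We have

$$\int|G_t|\,d\mu_t+\tfrac12\int(|G_t|-1)^2d\mu_t\le S(t)\to W.\tag{12}$$

In particular the masses stay bounded. Let $(\mu_\infty,Q)$ be a weak-\* limit point of $(\mu_t,G_t\mu_t)$. Then $Q$ is admissible and has mass at most $W$, so $Q=Q^*$.

By lower semicontinuity of mass and (12), $\int|G_t|\,d\mu_t\to W$ and $\int(|G_t|-1)^2d\mu_t\to0$ along the subsequence. Thus $|G_t|\mu_t-\mu_t\to0$ in total variation. It follows that $\mu_\infty\ge|Q^*|$ and $\mu_\infty(\overline\Omega)=W$, so $\mu_\infty=\mu^*$. By (S3), $\mu_t$ is continuous in total variation, so it converges along all times. We also obtain $M\to W$ and $E\to W$.

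**Part 3.** For $v\in C^1(\mathbb R^d)$ with $|\nabla v|\le1$, (S2) and (S4) give

$$\int|G_t-\nabla v|^2d\mu_t\le2\Big(S(t)-\int fv\Big).\tag{13}$$

Discard the singular part, and let $v$ run through mollifications of a 1-Lipschitz extension of $u^*$. Fatou's lemma and part 1 give the first estimate.

Put $\eta_t=\min(1,|\nabla u_t-\nabla u^*|)$ and let $K>e$. On $\{\mu^*>K\rho_t\}$, the integrand of $H$ is at least $\mu^*(\log K-1)$. Hence

$$\int\mu^*\eta_t\le K\int\rho_t\eta_t+\frac{H_0}{\log K-1}.$$

Letting $t\to\infty$ and then $K\to\infty$ shows that $\int\mu^*\eta_t\to0$.

Where $|\nabla u^*|=1$, we have $|\nabla u_t-\nabla u^*|\le|\nabla u_t|-1+2\eta_t$. Therefore

$$\int\mu^*|\nabla u_t-\nabla u^*|\le\delta(t)+E(t)-W+2\int\mu^*\eta_t.$$

By (11), $\delta\in L^1(0,\infty)$. Integration over $[t,t+1]$ proves the second assertion.

**Part 4.** By (3),

$$|\nabla\bar u_t|\le1+t^{-1}\log(\rho_t/\mu_0).$$

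Since $\int\rho_t/\mu_0$ is bounded, $\|(|\nabla\bar u_t|-1)_+\|_{2d}=O(1/t)$. By Morrey's embedding, $(\bar u_t)_{t\ge1}$ is precompact in $C(\overline\Omega)$, and its limit points as $t\to\infty$ are 1-Lipschitz. They lie in $\mathcal K$ because $\int f\bar u_t=\frac1t\int_0^tE\to W$. ∎

**Corollary 3.** *The finite element solutions (5) satisfy $S^h(t)\le W+H_0/t$. Moreover, $\mu_t^h\to\mu^*$ weakly-\* as $h\to0$ and $t\to\infty$, with no relation required between $h$ and $t$.*

*Proof.* The derivation of (11) did not use (S2), so it applies to (5). By (5) and (6), every limit point of $J_t^h$ is admissible. The proof of part 2 now applies, with $\limsup S^h(t)\le W$ in (12). ∎

**Proposition 4 (sharpness).** *There are fixed $\Omega$ and $f$, smooth positive data with $H_0$ and $S(0)$ uniformly bounded, and times $t_n\to\infty$, such that the corresponding solutions constructed in §3 satisfy $S(t_n)-W\ge c_1/t_n$ for some $c_1>0$.*

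*Proof.* Take $\Omega=(0,\pi)^2$ and $f=-\cos x_1$. Then $Q^*=(\sin x_1,0)$ and $W=2\pi=\int fx_1$. For integers $n\ge1$, put

$$\mu_0=\sin x_1+\tfrac12\sin^2x_1\cos nx_2+n^{-2}.$$

Since $\mu^*\le2\mu_0$, the entropies $H_0$ are bounded. The field

$$Q=\big(\mu_0-n^{-2},\ -n^{-1}\sin x_1\cos x_1\sin nx_2\big)$$

is admissible. So $E^h(0)\le\int|Q|^2/\mu_0$ by Cauchy–Schwarz, and hence $S^h(0)\le W+2\pi^2n^{-2}$.

Let $p(t)=\int\cos nx_2\,d\mu_t$, so that $p(0)=\pi^2/8>1$. Apply Cauchy–Schwarz and (4) to the approximations, and let $h\to0$. This gives

$$|p(t)-p(0)|^2\le Ct\,(S(0)-S(t))\le Ct/n^2.$$

Hence $p(t)\ge1$ for $t\le\kappa n^2$, where $\kappa>0$ is independent of $n$.

The function $\chi=x_1\cos nx_2$ satisfies $\int f\chi=0$. By (S2), and (13) with $v=x_1$,

$$p(t)=\int(e_1-G_t)\cdot\nabla\chi\,d\mu_t\le Cn\sqrt{S(t)-W}.$$

Now take any $t_n\in I\cap[\kappa n^2/2,\kappa n^2]$. ∎

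## 5. Proof of Theorem C

For a generalized solution put $q=\int g^2d\nu$, so that $b^2\le mq$. Let $v$ be Lipschitz, and test (S2) with mollifications of an extension of $v$ having the same Lipschitz constant. In the limit,

$$\Big|\int\rho\,\nabla u\cdot\nabla v-\int fv\Big|\le\|\nabla v\|_\infty\,b.\tag{14}$$

**No singular part.** Suppose $\Lambda(t)=\|\nabla u_t\|_\infty$ is integrable. By (S4), and (14) with $v=u$, we have $q\le\Lambda b$. Hence $b\le\Lambda m$. By (3) and Gronwall's lemma, $m\equiv0$.

**Uniqueness.** Denote this solution by $(\tilde\rho,\tilde u)$, with $\Lambda=\|\nabla\tilde u\|_\infty$. Let $(\mu,u)$ be any generalized solution with the same datum. By (3), $\tilde\rho$ is bounded and $\tilde\rho\le K\rho$, where $K=\exp\int_0^T\Lambda$. Put

$$z=u-\tilde u,\qquad \omega=\sqrt\rho-\sqrt{\tilde\rho},\qquad X^2=\int\rho|\nabla z|^2+q,\qquad Y^2=\int\omega^2+m.$$

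Cauchy–Schwarz gives

$$Z:=\int|\omega|\sqrt\rho\,|\nabla z|+b\le XY.$$

Since $\tilde\rho$ is bounded, the equation for $\tilde u$ can be tested with both $u$ and $\tilde u$. Thus (S4) and (14) give

$$\int\rho|\nabla u|^2+q\le\int\tilde\rho\,\nabla\tilde u\cdot\nabla u,\qquad \int\rho\,\nabla u\cdot\nabla\tilde u\ge\int\tilde\rho|\nabla\tilde u|^2-\Lambda b.$$

Subtract, and use $|\tilde\rho-\rho|\le(1+\sqrt K)\sqrt\rho\,|\omega|$:

$$X^2\le\int(\tilde\rho-\rho)\nabla\tilde u\cdot\nabla z+\Lambda b\le(1+\sqrt K)\Lambda Z.$$

Hence $X\le(1+\sqrt K)\Lambda Y$. Finally, (3) gives $m'\le b$ and

$$\partial_t(\omega^2)=\omega^2(|\nabla\tilde u|-1)+\omega\sqrt\rho\,(|\nabla u|-|\nabla\tilde u|).$$

It follows that

$$(Y^2)'\le\Lambda Y^2+Z\le(2+\sqrt K)\Lambda Y^2.$$

Since $Y(0)=0$, Gronwall's lemma gives $Y=0$, and then $X=0$. So $\mu=\tilde\rho\,dx$ and $u=\tilde u$. ∎
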